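\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{thm}

\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sV}{\mathcal V}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\NMIC}{\mathrm{NMIC}}
\newcommand{\NHIG}{\mathrm{NHIG}}
\newcommand{\id}{\mathrm{id}}
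\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}

\title[The range of the nonlinear Hodge correspondence]{The range of the global nonlinear Hodge correspondence in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far Sheng's nonlinear Hodge correspondence extends over a $W_2$-liftable base. It holds for arbitrary morphisms once the Higgs field is integrated to an action of the tangent bundle, and for proper fibers we prove a converse. For a reductive symmetry group $G$, it holds on all liftable bases exactly when $p\geq h_G$ and $p\nmid|\pi_1(G_{der})|$. It holds for all nilpotent objects on a given base exactly when Frobenius lifts.
\end{abstract}

\maketitle

\section{Introduction}
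Let $k$ be a perfect field of characteristic $p>0$, $S$ a smooth $k$-variety, and $F:S\to S'$ its relative Frobenius. In \cite{Sh}, Sheng carried the correspondence of Ogus-Vologodsky \cite{OV} from modules over to schemes. When $(S,F)$ lifts to $W_2(k)$, he matches all nonlinear connections with nilpotent $p$-curvature with all nilpotent nonlinear Higgs fields (\cite[Theorem 1.5]{Sh}). When only $S$ lifts, he obtains a correspondence for flat, locally projective morphisms whose connected automorphism group is a reductive group $G$ with Coxeter number $h_G<p$ (\cite[Theorem 1.6]{Sh}). The purpose of this article is to find out which of these hypotheses are needed.\\

We begin with the terminology. Schemes over $S$ or $S'$ are separated and of finite type. They need not be integral, as Frobenius pullback does not preserve integrality. An integrable connection on $f:X\to S$ lifts each local vector field $D$ of $S$ to a vector field $\nabla_D$ of $X$, $\sO_S$-linearly and compatibly with brackets. Its $p$-curvature $\nabla_D^p-\nabla_{D^p}$ is a linear map $\psi_\nabla:F^*T_{S'}\to f_*T_{X/S}$. A Higgs field on $g:Y\to S'$ is a linear map $\theta:T_{S'}\to g_*T_{Y/S'}$ with commuting values. A vector field $\xi$ is nilpotent if $\xi^{p^n}=0$ for some $n$. As in \cite{Sh}, $\NMIC_{nil}(S)$ and $\NHIG_{nil}(S')$ are the categories of pairs $(X,\nabla)$ and $(Y,\theta)$ for which $\psi_\nabla$ and $\theta$ have nilpotent values. A superscript $s$ indicates smooth structural morphisms. We write $F^*Y=Y\times_{S'}S$, and we regard a locally free sheaf as the vector group whose sheaf of sections it is.

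\begin{definition}\label{def exp}
An \emph{exponential} of a Higgs field $\theta$ is an action of $T_{S'}$ on $Y$ over $S'$ with derivative $\theta$. An \emph{exponential} of $\psi_\nabla$ is an action $F^*T_{S'}\times_SX\to X$ with derivative $\psi_\nabla$ which is a horizontal morphism, where $F^*T_{S'}$ carries its canonical connection. Objects with a chosen exponential, and equivariant morphisms between them, form categories $\NHIG_{exp}(S')$ and $\NMIC_{exp}(S)$.
\end{definition}

\begin{definition}\label{def transform}
We call $(X,\nabla)$ a \emph{transform} of $(Y,\theta)$ if $(X,\psi_\nabla)$ and $(F^*Y,F^*\theta)$ are isomorphic fppf locally on $S$.
\end{definition}

By \cite[Lemma 4.8]{Sh}, any object glued from Sheng's local inverse Cartier transforms of $(Y,\theta)$ is a transform. So an object without a transform rules out every method of gluing.

Our starting point requires no flatness, no projectivity, no symmetry group and no bound on $p$.

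\begin{theorem}[Theorem \ref{global}]\label{A}
A $W_2(k)$-lifting of $S$ induces an equivalence of categories $C^{-1}:\NHIG_{exp}(S')\to\NMIC_{exp}(S)$, which sends each object to a transform of it.
\end{theorem}

This covers the quasi-projective morphisms left aside in \cite[Remark 5.6]{Sh}. Its proof is the exponential twisting of \cite{LSZ}, \cite{SSW} and \cite{Sh}. The statement is the form for schemes of the divided power correspondence \cite[Theorem 2.8]{OV}, which Terentiuk \cite{Te} and Bhatt \cite[\S2.5]{Bh} express as the splitting of a $T_{S'}$-gerbe. The main new result is a converse.

\begin{theorem}[Theorem \ref{converse}]\label{B}
Let $k$ be algebraically closed and let $Y_0$ be a proper $k$-scheme. The following are equivalent:
\begin{itemize}
\item[(i)] For every smooth $W_2(k)$-liftable variety $S$, all commuting nilpotent vector fields $\xi_1,\dots,\xi_r$ on $Y_0$ and all one-forms $\omega_1,\dots,\omega_r$ on $S'$, the object $(Y_0\times S',\sum\omega_i\xi_i)$ has a transform;
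\item[(ii)] The same holds for all smooth projective $S$ which lift to $W(k)$;
\item[(iii)] Every family $\xi_1,\dots,\xi_r$ of commuting nilpotent vector fields on $Y_0$ is the derivative of an action of $\Ga^r$.
\end{itemize}
\end{theorem}

Here $\Aut(Y_0)$ may be non-reduced or non-affine, and the transforms are not assumed to be functorial in any way. From these two theorems we obtain the exact range of Sheng's global theorem. The superscript $G$ below refers to proper flat morphisms whose connected automorphism group is a form of $G$ (Definition \ref{types}).

\begin{theorem}[Theorem \ref{canonical}, Theorem \ref{sharp}]\label{C}
Let $G$ be a split reductive group over $k$, with derived group $G_{der}$. Consider the condition
\begin{equation}\label{range}
p\geq h_G\quad\text{and}\quad p\nmid|\pi_1(G_{der})|.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{range} holds, a $W_2(k)$-lifting of $S$ induces an equivalence between the groupoids underlying $\NHIG^G_{nil}(S')$ and $\NMIC^G_{nil}(S)$, which sends each object to a transform of it.
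\item[(ii)] If \eqref{range} fails and $k$ is algebraically closed, there are a smooth projective $W(k)$-liftable variety $S$ and a smooth projective object of $\NHIG^G_{nil}(S')$ which has no transform.
\end{itemize}
\end{theorem}

Thus the bound $p>h_G$ can be relaxed so as to admit $\mathrm{SL}_p$ and $\mathrm{GL}_p$, but not $\mathrm{PGL}_p$, and no group admits any $p<h_G$. We state (i) for groupoids because the gluing is not functorial for all morphisms, even when $p>h_G$ (Example \ref{not functorial}). Theorem \ref{canonical} also removes reductivity when $p$ is large: the conclusion of (i) holds for polarized families whose fibers are cut out by forms of degree $d$ in $\P^N$ and satisfy the cohomological conditions of Definition \ref{types}, provided $p>dN$. In contrast, no bound on $p$ suffices for families of elliptic curves (Example \ref{surfaces}).

Finally we fix the base and ask for all nilpotent objects at once. It turns out that the hypothesis of Sheng's local theorem is necessary.

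\begin{theorem}[Theorem \ref{frobenius}]\label{D}
For a smooth $k$-variety $S$, the following are equivalent:
\begin{itemize}
\item[(i)] The pair $(S,F)$ lifts to $W_2(k)$;
\item[(ii)] Nonlinear Cartier descent extends to an equivalence between $\NHIG_{nil}(S')$ and $\NMIC_{nil}(S)$;
\item[(iii)] The same holds for $\NHIG^s_{nil}(S')$ and $\NMIC^s_{nil}(S)$;
\item[(iv)] Every smooth, locally projective object of $\NHIG_{nil}(S')$ has a transform.
\end{itemize}
\end{theorem}

The closest earlier results concern gerbes. Terentiuk \cite{Te} identifies the pushout of the de Rham gerbe to the Frobenius kernel of $T_{S'}$ with the gerbe of Frobenius liftings, and Yu \cite{Yu} treats the Hodge-Tate gerbe. Our proof that (iv) implies (i) realizes this obstruction on a single smooth projective family. For nonlinear connections from the viewpoint of de Rham stacks see also \cite{Ba}, and for other obstructions in the linear theory see \cite{Pe} and \cite{Zh}.\\

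Our method for Theorem \ref{B} is to test the correspondence on the Godeaux-Serre-Raynaud surfaces \cite{Ra} attached to the Dieudonn\'e relations $\mathsf F^n=\mathsf V^n$. A transform over a power of the $n$-th surface produces an action of $\alpha_{p^n}^r$, modulo a central subgroup. We then let $n$ grow and algebraize.

\begin{remark}
Theorem \ref{B} concerns all nilpotent families on $Y_0$ together. For one given family we prove the converse only under an assumption on its centralizer (Proposition \ref{key}). We do not know whether that assumption can be dropped.
\end{remark}

\section{Connections and vector group actions}
We shall use the nonlinear Cartier descent of Sheng and Xu \cite[Theorem 7.1]{Sh}: the functor $Y\mapsto(F^*Y,\nabla_{can})$ is an equivalence from $S'$-schemes to $S$-schemes with an integrable connection of $p$-curvature zero. One gets it by applying \cite[Theorem 5.1]{K} to the coordinate rings of affine open subsets. It preserves products, hence also group actions and torsors.

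Let $\sC$ be the Cartier operator, which sends closed one-forms on $S$ to one-forms on $S'$. For a one-form $\eta$ and a vertical vector field $\xi$, we write $\eta\xi$ for the map $D\mapsto\eta(D)\xi$. A form on $S'$ is also viewed as a linear form on $F^*T_{S'}$.

\begin{lemma}\label{pcurv}
Let $\nabla$ be an integrable connection on $X\to S$. Let $\xi_i$ be vertical vector fields with $\xi_i^p=0$, which commute with each other and with all $\nabla_D$. If $\eta_i$ are closed one-forms on $S$, then $\nabla-\sum\eta_i\xi_i$ is integrable, with $p$-curvature $\psi_\nabla+\sum\sC(\eta_i)\xi_i$.
\end{lemma}
\begin{proof}
The curvature is $-\sum d\eta_i\,\xi_i=0$. Let $D$ be a coordinate vector field, $D'$ the corresponding field on $S'$, and $u=\sum\eta_i(D)\xi_i$. The fields $\ad(\nabla_D)^mu$ commute with each other and $u^p=0$. So Jacobson's formula gives
$$
(\nabla_D-u)^p=\nabla_D^p-\sum D^{p-1}(\eta_i(D))\,\xi_i.
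$$
We conclude by Cartier's formula $-D^{p-1}(\eta(D))=F^*\langle\sC\eta,D'\rangle$.
\end{proof}

For a section $h$ of $F^*T_{S'}$, put $dh=\nabla_{can}h\in\Omega_S\otimes F^*T_{S'}$.

\begin{lemma}\label{gauge}
Let $a$ be a horizontal action of $F^*T_{S'}$ on $(X,\nabla)$, with derivative $\vartheta$. Let $\eta$ be a section of $\Omega_S\otimes F^*T_{S'}$ and $h$ a section of $F^*T_{S'}$.
\begin{itemize}
\item[(i)] The values of $\vartheta$ commute and have vanishing $p$-th powers. If $t$ is a section of $T_{S'}$, then $\vartheta(t)$ commutes with all $\nabla_D$.
\item[(ii)] The action is horizontal for $\nabla+\vartheta\circ\eta$.
\item[(iii)] The automorphism $a_h$ of $X$ carries $\nabla+\vartheta\circ\eta$ to $\nabla+\vartheta\circ(\eta+dh)$.
\end{itemize}
\end{lemma}
\begin{proof}
View a section $u$ of $F^*T_{S'}$ as a translation invariant vector field. The faithfully flat map $a:F^*T_{S'}\times_SX\to X$ relates $(\nabla_{can,D},\nabla_D)$ to $\nabla_D$. Since the group is commutative, it relates both $(u,0)$ and $(0,\vartheta(u))$ to $\vartheta(u)$. This gives (ii). It also gives (i), because the corresponding identities hold on $F^*T_{S'}$. For (iii), write $a_h=a\circ(h,\id)$ and note that the section $h$ relates $D$ to $\nabla_{can,D}+dh(D)$.
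\end{proof}

\section{Global nonlinear Hodge correspondence}
In this section we fix a $W_2(k)$-lifting of $S$, and Frobenius liftings over the members $S_\alpha$ of an affine open covering. By Deligne-Illusie (\cite{DI}, see also \cite[Lemma 2.1]{LSZ}), these give sections $\zeta_\alpha$ of $\Omega_S\otimes F^*T_{S'}$ over $S_\alpha$, and sections $h_{\alpha\beta}$ of $F^*T_{S'}$ over $S_\alpha\cap S_\beta$, such that
$$
dh_{\alpha\beta}=\zeta_\alpha-\zeta_\beta,\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.
$$
Moreover, for each local one-form $\omega$ on $S'$, the form $\zeta_\alpha(\omega)$ is closed and $\sC\zeta_\alpha(\omega)=\omega$.

\begin{theorem}\label{global}
The lifting induces an equivalence $C^{-1}:\NHIG_{exp}(S')\to\NMIC_{exp}(S)$ such that
$$
C^{-1}(Y,\theta,a)|_{S_\alpha}=(F^*Y,\ \nabla_{can}-F^*\theta\circ\zeta_\alpha,\ F^*a)|_{S_\alpha}.
$$
The $p$-curvature of this connection is $F^*\theta$. An object is flat, smooth, proper or affine over the base if and only if its image is.
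\end{theorem}
\begin{proof}
Let $\mathcal E$ be the category of triples $(X,\nabla,a)$, where $\nabla$ is integrable and $a$ is a horizontal action of $F^*T_{S'}$. We denote the derivative of $a$ by $\vartheta$, and impose no relation between $\vartheta$ and $\psi_\nabla$.

Let $\epsilon=\pm1$. By Lemmas \ref{pcurv} and \ref{gauge}, the connection $\nabla-\epsilon\vartheta\circ\zeta_\alpha$ on $X|_{S_\alpha}$ is integrable with $p$-curvature $\psi_\nabla+\epsilon\vartheta$, and $a$ is horizontal for it. The automorphism $a_{\epsilon h_{\alpha\beta}}$ carries it to $\nabla-\epsilon\vartheta\circ\zeta_\beta$. These automorphisms commute with the action and satisfy the cocycle condition. Gluing along them defines a functor $\tau_\epsilon:\mathcal E\to\mathcal E$. Two systems of local Frobenius liftings give canonically isomorphic functors, as one sees by taking their union.

The functors $\tau_1$ and $\tau_{-1}$ are quasi-inverse, since both the changes of connection and the gluing maps cancel. So $\tau_1$ identifies the full subcategory where $\psi_\nabla=0$ with the full subcategory where $\psi_\nabla=\vartheta$. The former is $\NHIG_{exp}(S')$ by Cartier descent, and the latter is $\NMIC_{exp}(S)$. The last assertion holds because $F$ is faithfully flat.
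\end{proof}

For a Higgs module which is nilpotent of exponent $\leq p-1$, the truncated exponential series acts on the associated linear scheme, and we recover the construction of \cite{LSZ} up to sign. We now give two nonlinear situations in which there is likewise a canonical exponential. Let $B$ be an open subscheme of $S$ or of $S'$.

\begin{definition}\label{types}
Let $f:X\to B$ be proper and flat.
\begin{itemize}
\item[(i)] Let $G$ be a split reductive group. We say $f$ is \emph{of type $G$} if the algebraic space $\Aut_{X/B}$ has an open subgroup which is a reductive group scheme with geometric fibers $G$. The objects of type $G$ form the full subcategories $\NMIC^G_{nil}(S)$ and $\NHIG^G_{nil}(S')$.
\item[(ii)] Let $N\geq1$ and $d\geq2$. A \emph{polarization of type $(N,d)$} is a section $\lambda$ of the fppf sheaf $\Pic_{X/B}$ with the following property. Each geometric fiber $(X_b,\sL_b)$ satisfies $h^0(\sO)=1$ and $h^1(\sO)=h^1(\sL_b)=0$, and the complete linear system $|\sL_b|$ embeds $X_b$ in $\P^N$ as a subscheme cut out by forms of degree $d$.
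\end{itemize}
\end{definition}

The morphisms of \cite[\S5]{Sh} are of type $G$. We need the following theorem of Serre and Balaji-Deligne-Parameswaran \cite[\S2.2 and \S6]{BDP}. Assume \eqref{range}. Then the reduced nilpotent and unipotent varieties of $G$ are related by a unique $G$-equivariant isomorphism $\exp:\mathfrak g_{nil}\to G^u$ with this property: for the unipotent radical $U$ of any Borel subgroup, $\exp$ restricts to a group isomorphism from $\Lie U$, with the Campbell-Hausdorff law, to $U$, whose derivative is the identity. By uniqueness, $\exp$ is defined over $k$ and commutes with the automorphisms of $G$ over any field.

\begin{lemma}\label{exp reductive}
Assume \eqref{range}. Let $\sG$ be a reductive group scheme over $B$ with geometric fibers $G$, and let $\sV$ be a locally free sheaf of finite rank. Let $\vartheta:\sV\to\Lie\sG$ be a linear map with commuting nilpotent values. Then there is a unique homomorphism $\exp\vartheta:\sV\to\sG$ given on geometric points by $x\mapsto\exp(\vartheta(x))$. Its derivative is $\vartheta$.
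\end{lemma}
\begin{proof}
The total space of $\sV$ is smooth over $k$, so morphisms from it to $\sG$ are determined on geometric points. \'Etale locally $\sG$ is split, and $\vartheta$ factors through $\mathfrak g_{nil}$. The local morphisms $\exp\circ\,\vartheta$ therefore glue. The derivative and the additivity can be checked on geometric fibers, where the assertion on the derivative is clear.

Let $x,y$ be commuting nilpotent elements of a geometric fiber. By equivariance, the stabilizer scheme of $tx$ centralizes $\exp(tx)$. Its Lie algebra contains $y$, so $\exp(tx)$ fixes $y$ and commutes with every $\exp(sy)$. These two one-parameter groups thus generate a smooth connected commutative unipotent group, which lies in some $U$. Then $x,y\in\Lie U$, and the Campbell-Hausdorff formula gives $\exp(x+y)=\exp(x)\exp(y)$.
\end{proof}

\begin{lemma}\label{exp polarized}
Let $\lambda$ be a polarization of type $(N,d)$ on $f:X\to B$, with $p>dN$. Then any linear map $\vartheta:\sV\to f_*T_{X/B}$ with commuting nilpotent values is the derivative of a homomorphism $\exp\vartheta:\sV\to\Aut(X,\lambda)$. Its formation commutes with isomorphisms, with restriction to open subsets and with $F^*$.
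\end{lemma}
\begin{proof}
By cohomology and base change, $\lambda$ embeds $X$ canonically in a Severi-Brauer scheme $\P$ of relative dimension $N$. This identifies $\Aut(X,\lambda)$ with the stabilizer of $X$, a closed subgroup scheme of $\sG=\Aut_{\P/B}$. As $h^1(\sO_{X_b})=0$, the functor $\Pic_{X/B}$ is formally unramified. So infinitesimal automorphisms preserve $\lambda$, and $\Lie\Aut(X,\lambda)=f_*T_{X/B}$.

Since $p>N+1$, Lemma \ref{exp reductive} gives $\exp\vartheta:\sV\to\sG$. As $\sV$ is reduced, it suffices to check on geometric points that it stabilizes $X$. Represent $\vartheta(x)$ by a nilpotent endomorphism $\xi$ of $H^0(X_b,\sL_b)$. Then $\exp(t\xi)=\sum_{i\leq N}t^i\xi^i/i!$. The operator $u(t)=\Sym^d\exp(t\xi)$ is a polynomial in $t$ of degree at most $dN<p$. It satisfies $u'=\xi u$, where $\xi$ acts on $\Sym^d$ as a derivation. Hence $u(t)=\sum_{i<p}t^i\xi^i/i!$ on $\Sym^d$. The derivation $\xi$ preserves the forms of degree $d$ vanishing on $X_b$, and therefore so does $u(t)$.
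\end{proof}

\begin{theorem}\label{canonical}
The functor $(Y,\theta)\mapsto C^{-1}(Y,\theta,\exp\theta)$ gives an equivalence from the groupoid of nilpotent Higgs $S'$-schemes to the groupoid of $S$-schemes with an integrable connection of nilpotent $p$-curvature, in each of the following settings:
\begin{itemize}
\item[(i)] The structural morphisms are of type $G$, and \eqref{range} holds;
\item[(ii)] The structural morphisms carry a polarization of type $(N,d)$, preserved by the isomorphisms, and $p>dN$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $F$ is a faithfully flat universal homeomorphism, $Y$ is of type $G$ if and only if $F^*Y$ is. A polarization of type $(N,d)$ on $F^*Y$ descends uniquely to $Y$, because $\Pic_{Y/S'}$ is formally unramified and $S\times_{S'}S$ is a nilpotent thickening of the diagonal. In both settings $\exp$ commutes with isomorphisms and with $F^*$. In particular, $\theta\mapsto\exp\theta$ makes the first groupoid a full subgroupoid of $\NHIG_{exp}(S')$.

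Let $(X,\nabla)$ belong to the second groupoid. The two lemmas give an action $\exp\psi_\nabla$, so the values of $\psi_\nabla$ have vanishing $p$-th powers. By Lemma \ref{pcurv}, $\nabla+\psi_\nabla\circ\zeta_\alpha$ is integrable with $p$-curvature zero. It commutes with $\psi_\nabla(t)$ for $t\in T_{S'}$. So over $S_\alpha$, Cartier descent gives
$$
(X,\psi_\nabla)=(F^*Y,F^*\theta),\qquad \nabla=\nabla_{can}-F^*\theta\circ\zeta_\alpha.
$$
The action $\exp\psi_\nabla=F^*\exp\theta$ is horizontal for $\nabla_{can}$, hence for $\nabla$ by Lemma \ref{gauge}. Thus the second groupoid is a full subgroupoid of $\NMIC_{exp}(S)$.

Finally, an exponential $a$ of $\theta$ equals $\exp\theta$ if and only if $F^*a=\exp F^*\theta$. So the two subgroupoids correspond under Theorem \ref{global}. In setting (ii) the polarizations are carried along throughout, which is possible because the gluing maps preserve them.
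\end{proof}

In (ii), the automorphism groups of the fibers may be non-reductive and may jump. For instance, (ii) applies to all smooth families of del Pezzo surfaces of degree at least $4$ when $p\geq19$.

\begin{example}\label{not functorial}
Morphisms which commute with the exponentials correspond to each other by Theorem \ref{global}. Other morphisms need not. Let $S$ be a supersingular elliptic curve, $p\geq3$, and $\omega\neq0$ a one-form on $S'$. The map $x\mapsto x^p$ is a morphism
$$
(\P^1\times S',\omega\partial_x)\to(\P^1\times S',0)
$$
between objects of type $\mathrm{PGL}_2$. The local transforms of the source are glued by $x\mapsto x+h_{\alpha\beta}(\omega)$, and those of the target by the identity. So the local maps $x\mapsto x^p$ glue only if all $h_{\alpha\beta}(\omega)$ vanish. The forms $\zeta_\alpha(\omega)$ would then glue to a global form with Cartier image $\omega$, whereas $\sC$ kills all global forms on $S$. Hence some restriction on morphisms is also needed in \cite[Theorem 5.5]{Sh}.
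\end{example}

\section{Necessity of exponentials}
An algebraic group means a $k$-group scheme of finite type, possibly non-reduced. A connected algebraic group is an extension of an abelian variety by a connected affine algebraic group (\cite[Theorem 2]{Br}). Torsors are taken in the fppf topology. Over a smooth variety they are representable, by this structure theorem and \cite[III.4.3]{Mi}. A \emph{flat torsor} is a torsor with an invariant integrable connection.

Let $Y_0$ be a proper $k$-scheme. Then $\Aut(Y_0)$ is a group scheme locally of finite type, with Lie algebra $\mathfrak g=H^0(Y_0,T_{Y_0})$. Let $\xi_1,\dots,\xi_r\in\mathfrak g$ be commuting nilpotent elements, and let $Z\subset\Aut(Y_0)$ be their scheme-theoretic centralizer.

\begin{lemma}\label{to torsor}
Let $\omega_1,\dots,\omega_r$ be one-forms on $S'$ which are linearly independent at the generic point. Let $(X,\nabla)$ be a transform of $(Y_0\times S',\sum\omega_i\xi_i)$. Then $X=P\times^ZY_0$ for a $Z$-torsor $P$ over $S$, and $\nabla$ is induced by a unique invariant connection on $P$. This connection is integrable, with $p$-curvature $\sum\omega_i\xi_i$.
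\end{lemma}
\begin{proof}
The map $\sO_S^r\to F^*\Omega_{S'}$ given by the $\omega_i$ is injective, and remains so after flat base change. So over a flat $S$-scheme, an automorphism of the constant family $Y_0$ which preserves $\sum\omega_i\xi_i$ preserves each $\xi_i$. Hence the $\xi_i$ descend to vertical vector fields on $X$, and $\psi_\nabla=\sum\omega_i\xi_i$. Let $P$ be the $Z$-torsor of isomorphisms $Y_0\times S\to X$ which respect the $\xi_i$.

For $t\in T_{S'}$, the field $\psi_\nabla(t)$ commutes with $\nabla_D$. The same injectivity then gives $[\nabla_D,\xi_i]=0$. So over $k[\varepsilon]/(\varepsilon^2)$, the automorphism $1+\varepsilon\nabla_D$ of $X$ covers $1+\varepsilon D$ and preserves the $\xi_i$. It therefore acts $Z$-equivariantly on $P$, and defines an invariant lift of $D$ which induces $\nabla_D$. The map from invariant vector fields on $P$ to vector fields on $X$ respects brackets and $p$-th powers. It is injective, as $Z$ acts faithfully on $Y_0$. The remaining assertions follow.
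\end{proof}

In the rest of this section, $k$ is algebraically closed. We first construct the test varieties.

\begin{lemma}\label{Gamma}
For each $n\geq2$, there are an infinitesimal commutative group scheme $\Gamma$ over $\F_p$ and homomorphisms $j:\alpha_{p^n}\to\Gamma$ and $v:\Gamma\to\Ga$ over $\F_p$ such that:
\begin{itemize}
\item[(i)] $v(j(t))=t^p$;
\item[(ii)] If $\rho:\Gamma_k\to H$ is a homomorphism to an algebraic group with $\dim\Lie H<n$, then $\rho\circ j$ has derivative zero;
\item[(iii)] $\Gamma_k$ lifts to a finite flat commutative group scheme over $W(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
The module $\Z_p[\mathsf F,\mathsf V]/(\mathsf F\mathsf V-p,\ \mathsf F^n-\mathsf V^n)$ is free of rank $2n$ over $\Z_p$. So it is the contravariant Dieudonn\'e module of a $p$-divisible group over $\F_p$. Let $\Gamma$ be the $p$-torsion of this group. Since $p$-divisible groups lift to the Witt vectors (\cite[\S4]{Il}), (iii) holds. The Dieudonn\'e module of $\Gamma$ is
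$$
\mathsf M=\F_p[\mathsf F,\mathsf V]/(\mathsf F\mathsf V,\ \mathsf F^n-\mathsf V^n).
$$
As $\mathsf F$ is nilpotent, $\Gamma$ is infinitesimal. The quotient $\mathsf M/\mathsf V\mathsf M=\F_p[\mathsf F]/(\mathsf F^n)$ defines an embedding $j$ of $\alpha_{p^n}$. The element $\mathsf F\in\mathsf M$ is killed by $\mathsf V$, so it defines a homomorphism $v$ to $\Ga$, and (i) holds.

The Frobenius kernel of $\Gamma$ has Dieudonn\'e module $\F_p[\mathsf V]/(\mathsf V^n)$. So $\Lie\Gamma$ has a basis $e,e^{[p]},\dots,e^{[p^{n-1}]}$ with $e^{[p^n]}=0$. The image of $dj$ is killed by $[p]$, hence is spanned by $e^{[p^{n-1}]}$. The nonzero iterated $p$-th powers of a nilpotent element are linearly independent. Thus $d\rho(e)^{[p^{n-1}]}=0$ when $\dim\Lie H<n$, which proves (ii).
\end{proof}

From now on we write $\Gamma$ for $\Gamma_k$. By the Godeaux-Serre-Raynaud construction \cite[\S4.2.3]{Ra}, a finite flat commutative group scheme over $W(k)$ acts freely on some projective complete intersection of relative dimension two, with smooth projective quotient. Apply this to a lifting of $\Gamma$ and take special fibers. We obtain a $\Gamma$-torsor
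$$
\Lambda\to\Sigma=\Sigma_n,
$$
where $\Sigma$ is a smooth projective $W(k)$-liftable surface and $\Lambda$ is a possibly singular complete intersection surface.

We have $H^0(\Lambda,\sO)=k$ and $H^1(\Lambda,\sO)=0$. Moreover, $\Lambda$ is simply connected (\cite[XII 3.5]{SGA2}) and $\Pic(\Lambda)$ is torsion free (\cite[Theorem 3.4.1]{CZ}). These four properties pass to $\Lambda^r$. Since $\Gamma$ is infinitesimal, $\Sigma^r$ is simply connected as well. Since $\Gamma$ is defined over $\F_p$, the twist $\Lambda'\to\Sigma'$ is again a $\Gamma$-torsor with the same properties, and the next lemma applies to it too.

\begin{lemma}\label{torsors}
Let $H$ be an extension of an abelian variety by a unipotent algebraic group. Then every $H$-torsor over $\Sigma^r$ is induced from $\Lambda^r$ by a homomorphism $\Gamma^r\to H$. If $H$ is a vector group, this homomorphism is unique.
\end{lemma}
\begin{proof}
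By the properties above, torsors over $\Lambda^r$ under $\Ga$, $\alpha_p$, $\mu_p$ and $\Z/\ell$ are trivial, for any prime $\ell$. By d\'evissage, so are torsors under unipotent groups and under finite commutative groups.

Let $A$ be the abelian quotient of $H$. Rational sections of an $A$-torsor over a smooth variety extend, so $H^1(\Sigma^r,A)$ injects into a Galois cohomology group and is torsion. Thus an $A$-torsor over $\Sigma^r$ comes from some $A[m]$-torsor, and becomes trivial over $\Lambda^r$. Consequently the pullback of our $H$-torsor to $\Lambda^r$ reduces to a unipotent group, and is trivial.

Its descent datum is a cocycle $\rho:\Gamma^r\times\Lambda^r\to H$, equal to $1$ on $\{0\}\times\Lambda^r$. As $\Gamma$ is infinitesimal, $\rho$ lands in an affine open subset of $H$. Since $H^0(\Lambda^r,\sO)=k$, it factors through $\Gamma^r$, and the cocycle condition says that it is a homomorphism. When $H$ is a vector group, two trivializations differ by a constant and give the same $\rho$.
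\end{proof}

Let $Q$ be the $\Ga$-torsor over $\Sigma$ induced by $v$. Since $\Sigma$ is liftable and $\dim\Sigma\leq p$, its Hodge spectral sequence degenerates (\cite[\S2]{DI}). So $H^1_{dR}(\Sigma)\to H^1(\Sigma,\sO)$ is surjective, which means that $Q$ can be made into a flat torsor. Fix such a structure. By Lemma \ref{pcurv}, its $p$-curvature is $\omega\partial$ for a one-form $\omega$ on $\Sigma'$, where $\partial$ is the standard generator of $\Lie\Ga$.

\begin{lemma}\label{omega}
The form $\omega$ is nonzero. The flat torsor $Q/\alpha_p$ under $\Ga/\alpha_p=\Ga$ has $p$-curvature zero, and its Cartier descent is the torsor induced from $\Lambda'$ by $v$.
\end{lemma}
\begin{proof}
Let $x_\alpha$ be local fiber coordinates on $Q$, with differences $v_{\alpha\beta}$. The $x_\alpha^p$ are horizontal coordinates on $Q/\alpha_p$, with differences $v_{\alpha\beta}^p$. So $Q/\alpha_p$ descends to the twist $Q'$, which proves the second assertion.

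If $\omega=0$, then $Q$ itself descends to a torsor over $\Sigma'$, induced by some $w:\Gamma\to\Ga$. By the uniqueness in Lemma \ref{torsors}, $v$ is the composite of $w$ with the Frobenius of $\Gamma$. Hence $t^p=w(j(t^p))$ in $k[t]/(t^{p^n})$. But by Lemma \ref{Gamma} (ii), $w\circ j$ is an additive polynomial without linear term. As $n\geq2$, this is a contradiction.
\end{proof}

Next comes the algebraization step. We use the fact that a smooth connected commutative algebraic group killed by $p$, over an algebraically closed field, is a vector group. Indeed, it has no abelian or toric part, and \cite[VII, Proposition 11]{Se} applies.

\begin{lemma}\label{algebraize}
Let $H$ be an algebraic group and $y_1,\dots,y_r\in\Lie H$. Suppose that for all large $n$ there is a homomorphism $\alpha_{p^n}^r\to H$ with derivative $(y_i)$. Then there is a homomorphism $\Ga^r\to H$ with derivative $(y_i)$.
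\end{lemma}
\begin{proof}
A homomorphism from $\alpha_{p^n}^r$ factors through the $n$-th Frobenius kernel of $H$, which is finite. So those with derivative $(y_i)$ form a nonempty affine $k$-scheme. An inverse limit of nonempty affine schemes is nonempty. Hence over some algebraically closed field $K\supset k$ there is a compatible system $\phi_n$ of such homomorphisms.

This system defines a morphism $\Spec K[[t_1,\dots,t_r]]\to H_K$. Its scheme-theoretic image $E$ is integral, and is the smallest closed subscheme through which all $\phi_n$ factor. The maps $\phi_n\times\phi_n$ are then jointly schematically dominant onto $E\times E$. It follows that $E$ is a commutative subgroup killed by $p$. Being integral, it is a vector group. As $y_i\in\Lie E$, there is a linear map $\mathbb G_{a,K}^r\to E$ with derivative $(y_i)$. We spread out the resulting homomorphism to $H_K$ over a finitely generated $k$-algebra, and specialize at a $k$-point.
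\end{proof}

\begin{assumption}\label{ass}
The identity component $Z^0$ has a connected central subgroup $M$ of multiplicative type such that $Z^0/M$ is an extension of an abelian variety by a unipotent group.
\end{assumption}

\begin{proposition}\label{key}
Suppose Assumption \ref{ass} holds. Let $S=\Sigma_n^r$, and let $\omega_i$ be the pullback of $\omega$ by the $i$-th projection. If $(Y_0\times S',\sum\omega_i\xi_i)$ has a transform for every $n\geq2$, then $(\xi_i)$ is the derivative of a homomorphism $\Ga^r\to Z$.
\end{proposition}
\begin{proof}
We proceed in three steps.\\

{\itshape Step 1.} We define an auxiliary group $H$. For $m\geq0$, let $\mathfrak a_m$ be the span of all $\xi_i^{p^l}$ with $l\geq m$. Let $A_m$ be the subgroup of height one with Lie algebra $\mathfrak a_m$. It is unipotent and central in $Z^0$. Put $\bar Z=Z^0/(M\times A_1)$. The images $\bar\xi_i\in\Lie\bar Z$ have vanishing $p$-th powers, so they define a central homomorphism $\iota:\alpha_p^r\to\bar Z$. Set
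$$
H=(\bar Z\times\Ga^r)/\{(\iota(t),t):t\in\alpha_p^r\}.
$$
This is an extension of an abelian variety by a unipotent group, and it does not depend on $n$. There is an exact sequence
$$
1\to\bar Z\to H\stackrel{q}{\to}\Ga^r\to0,\qquad q(z,t)=t^p:=(t_1^p,\dots,t_r^p).
$$
There is also a central homomorphism $c:\Ga^r\to H$, $c(t)=(1,t)$. It satisfies $q(c(t))=t^p$ and $dc(\partial_i)=-\bar\xi_i$.\\

{\itshape Step 2.} We integrate the $\bar\xi_i$ in $\bar Z$. Take $n>\dim\Lie H$. By Lemma \ref{omega}, the $\omega_i$ are generically independent. So Lemma \ref{to torsor} gives a flat $Z$-torsor with $p$-curvature $\sum\omega_i\xi_i$. As $S$ is simply connected, this torsor contains an open and closed $Z^0$-torsor $P$.

The flat torsor $P\times_SQ^r$ under $Z^0\times\Ga^r$ has $p$-curvature $\sum\omega_i(\xi_i,\partial_i)$. The elements $(\xi_i,\partial_i)$ map to zero in $\Lie H$. So the induced flat $H$-torsor has $p$-curvature zero, and descends to an $H$-torsor over $S'$. By Lemma \ref{torsors}, the latter is induced by a homomorphism $\rho:\Gamma^r\to H$. Its pushout by $q$ is the Cartier descent of $(Q/\alpha_p)^r$. Hence $q\circ\rho=v^{\times r}$, by Lemmas \ref{omega} and \ref{torsors}. Now put
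$$
\phi_n(t)=\rho(j(t_1),\dots,j(t_r))\cdot c(t)^{-1},\qquad t\in\alpha_{p^n}^r.
$$
This is a homomorphism, because $c$ is central. By Lemma \ref{Gamma} (i), it takes values in $\ker q=\bar Z$. By Lemma \ref{Gamma} (ii), its derivative is $(\bar\xi_i)$. Lemma \ref{algebraize} therefore gives a homomorphism $\Ga^r\to\bar Z$ with derivative $(\bar\xi_i)$.\\

{\itshape Step 3.} We lift this homomorphism to $Z^0$. The group $E=\Ga^r\times_{\bar Z}Z^0$ is a central extension of $\Ga^r$ by $M\times A_1$. Its Lie algebra contains the nilpotent elements $y_i=(\partial_i,\xi_i)$. The group $E_{red}$ is smooth, connected, affine and nilpotent, so it is the product of a torus and a unipotent group $R$. The map $R\to\Ga^r$ is bijective on $k$-points. So it is faithfully flat, and $R$ is commutative and killed by $p$, hence a vector group. It follows that $E$ is commutative and equal to $E_u\times M$, where $E_u=R\cdot A_1$ is unipotent. Being nilpotent, the $y_i$ lie in $\Lie E_u$.

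The group $E_u/A_2$ is a quotient of $R\times(A_1/A_2)$, and $A_1/A_2$ is a power of $\alpha_p$. So the Verschiebung of $E_u/A_2$ vanishes. On the Lie algebra of a commutative group, the $p$-th power map is induced by the Verschiebung. Hence $y_i^{[p]}=(0,\xi_i^p)$ lies in $\Lie A_2$. This says $\mathfrak a_1=\mathfrak a_2$. Taking $p$-th powers repeatedly and using nilpotence, we get $\mathfrak a_1=0$.

Thus $A_1$ is trivial and $E=R\times M$, so $R\to\Ga^r$ is an isomorphism. As $y_i\in\Lie R$, the composite $\Ga^r\cong R\to Z^0$ has derivative $(\xi_i)$.
\end{proof}

Assumption \ref{ass} can always be achieved by enlarging the family.

\begin{lemma}\label{maximal}
Suppose the span $\mathfrak a$ of the $\xi_i$ is maximal among the commutative subspaces of $\mathfrak g$ consisting of nilpotent elements. Then Assumption \ref{ass} holds.
\end{lemma}
\begin{proof}
By maximality, every nilpotent element of $\Lie Z$ lies in $\mathfrak a$, and is therefore fixed by $Z$. We claim that any connected subgroup $M_1\subset Z$ of multiplicative type is central in $Z^0$.

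Let $y\in\Lie Z$ have weight $\chi\neq0$ under $M_1$. For $l\geq1$, the element $y^{[p^l]}$ has weight $p^l\chi$. This differs from $\chi$, since the character group of $M_1$ has no torsion prime to $p$. In the Jordan decomposition $y=y_s+y_n$, the semisimple part is a linear combination of the $y^{[p^l]}$ with $l\geq1$, and the nilpotent part has weight zero. Taking components of weight $\chi$, we get $y=0$. So $M_1$ acts trivially on $\Lie Z$. By complete reducibility, it acts trivially on all infinitesimal neighborhoods of the identity, hence on $Z^0$. The claim follows.

Let $L\subset Z^0$ be a connected affine normal subgroup such that $Z^0/L$ is an abelian variety. Let $M$ be the largest connected subgroup of multiplicative type in the center of $L$. By the claim, $M$ is central in $Z^0$ and contains every connected subgroup of multiplicative type of $L$. An extension of $\mu_p$ by $M$ is of multiplicative type (\cite[XVII 7.1.1]{SGA3}), so $L/M$ contains no $\mu_p$. Being connected, it then has no nontrivial subgroup of multiplicative type, and is unipotent (\cite[XVII 4.6.1]{SGA3}).
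\end{proof}

\begin{theorem}\label{converse}
The three conditions of Theorem \ref{B} are equivalent.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Enlarge a given family of commuting nilpotent vector fields until its span is maximal. By Lemma \ref{maximal} and Proposition \ref{key}, the enlarged family is the derivative of an action of a vector group. Restricting this action gives (iii). Assume (iii). Composing the action of $\Ga^r$ with $(\omega_i):T_{S'}\to\Ga^r\times S'$, we get an exponential of $\sum\omega_i\xi_i$. Then Theorem \ref{global} gives (i).
\end{proof}

\begin{example}\label{surfaces}
Proposition \ref{key} applies with $r=1$ in the following two cases, for every $p$.
\begin{itemize}
\item[(i)] $Y_0$ is a supersingular elliptic curve and $\xi\neq0$. Here $\xi^p=0$ and $Z^0=Y_0$, which receives no nonzero homomorphism from $\Ga$.
\item[(ii)] $Y_0=\P^p$ and $\xi$ is given by a nilpotent Jordan block $J$ of size $p+1$. Here $Z=k[J]^\times/\Gm$ is unipotent and $\xi^p\neq0$.
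\end{itemize}
In both cases, $(Y_0\times\Sigma_n',\omega\xi)$ has no transform for some $n$. So the correspondence already fails over a $W(k)$-liftable projective surface.
\end{example}

\section{The optimal range for reductive groups}
In this section $k$ is algebraically closed, and $G$ is a reductive group with Lie algebra $\mathfrak g$.

\begin{lemma}\label{nonintegrable}
If \eqref{range} fails, then $\mathfrak g$ contains commuting nilpotent elements $\xi_1,\dots,\xi_r$ which are not the derivative of any homomorphism $\Ga^r\to G$.
\end{lemma}
\begin{proof}
Suppose first that $p<h_G$. It suffices to verify the well-known fact that some $\xi\in\Lie U$ has $\xi^{[p]}\neq0$, where $U$ is a maximal unipotent subgroup. This depends only on the root system, and may be checked on a subdiagram of the Dynkin diagram. So let $G$ be simple and simply connected of rank $\ell$. If the diagram contains $A_p$, we take a Jordan block of size $p+1$. This settles type $A$, type $E$ for $p=3$, and $E_8$ for $p=5$.

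If $p$ is good and the type is not $A$, the centralizer in $\mathfrak g$ of a regular nilpotent element $\xi$ has dimension $\ell$ (\cite[I.5 and III.3]{SS}). So $(\ad\xi)^p=0$ would give $\ell(h_G+1)=\dim\mathfrak g\leq p\ell$, which is false.

The remaining cases follow from Jacobson's formula in a Chevalley basis. If $p=2$ and $\alpha,\beta$ are adjacent simple roots, then $(e_\alpha+e_\beta)^{[2]}=e_{\alpha+\beta}$. If $p=3$ and the type is $F_4$ or $G_2$, take adjacent simple roots with $\alpha$ short and $\beta$ long. Then $(e_\alpha+e_\beta)^{[3]}$ has the component $[e_\alpha,[e_\alpha,e_\beta]]=\pm2e_{2\alpha+\beta}$.

Suppose now that $p\geq h_G$ and that $p$ divides $|\pi_1(G_{der})|$. Among the simply connected simple groups of Coxeter number at most $p$, only $\mathrm{SL}_p$ has a center of order divisible by $p$. So the simply connected cover of $G_{der}$ has a factor $\mathrm{SL}_p^m$ such that some nonzero tuple of scalars $(c_1,\dots,c_m)\in\mathfrak{sl}_p^m$ maps to zero in $\mathfrak g$. Let $x,\partial\in\mathfrak{sl}_p$ be multiplication by $x$ and differentiation on $k[x]/(x^p)$, so that $[\partial,x]=1$. The images of $(x,\dots,x)$ and $(c_1\partial,\dots,c_m\partial)$ in $\mathfrak g$ are nilpotent and commute.

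Assume they are the derivative of $\Ga^2\to G$. Project to a factor $\mathrm{PGL}_p$ of the adjoint group for which $c_i\neq0$. By Borel's fixed point theorem, $\Ga^2$ fixes a point of $\P^{p-1}$. So $x$ and $\partial$ have a common eigenvector, contradicting $[\partial,x]=1$.
\end{proof}

We now use a theorem of Florence \cite{Fl}: every affine algebraic group over a field, reduced or not, is the automorphism group scheme of a smooth projective variety.

\begin{theorem}\label{sharp}
If \eqref{range} fails, then over some smooth projective $W(k)$-liftable variety $S$ there is a smooth projective object of $\NHIG^G_{nil}(S')$ without a transform.
\end{theorem}
\begin{proof}
Choose a smooth projective variety $Y_0$ with $\Aut(Y_0)=G$. By Lemma \ref{nonintegrable}, condition (iii) of Theorem \ref{B} fails. Hence so does condition (ii), and $Y_0\times S'$ is of type $G$.
\end{proof}

\section{Necessity of Frobenius liftings}
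We return to a perfect field $k$. By a \emph{Cartier splitting} we mean an $\sO_{S'}$-linear map $\zeta$ from $\Omega_{S'}$ to the sheaf of closed one-forms on $S$ such that $\sC\circ\zeta=\id$. The next lemma is known (\cite[Appendix]{MS}, \cite{Sr}). We recall a short proof.

\begin{lemma}\label{splitting}
If a Cartier splitting exists, then $(S,F)$ lifts to $W_2(k)$.
\end{lemma}
\begin{proof}
For $a\in\sO_S$, let $a'$ be its pullback to $S'$. The map
$$
W_2\sO_S\to F_*\Omega_S,\qquad(a,b)\mapsto a^{p-1}da+db-\zeta(da')
$$
is a derivation, so its kernel $\tilde\sO$ is a sheaf of $W_2(k)$-algebras. The projection $\tilde\sO\to\sO_S$ is surjective, because $\zeta(da')-a^{p-1}da$ is locally exact. Its kernel consists of the elements $(0,a^p)=p\cdot(a,b)$. So $\tilde\sO$ is a flat lifting of $\sO_S$. It is preserved by the Witt vector Frobenius, which gives the lifting of $F$.
\end{proof}

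\begin{theorem}\label{frobenius}
The four conditions of Theorem \ref{D} are equivalent.
\end{theorem}
\begin{proof}
That (i) implies the other three is \cite[Theorem 4.4 and Lemma 4.8]{Sh}, whose proofs do not use integrality of the total spaces. By Lemma \ref{splitting}, it remains to construct a Cartier splitting from each of (ii), (iii) and (iv).\\

{\itshape Step 1.} Assume (iv), and let $m=\dim S$. By \cite{Fl}, there is a smooth projective variety $Y_0$ with $\Aut(Y_0)=\alpha_p^m\rtimes\mathrm{GL}_m$. Let $Y\to S'$ be its twist by the frame bundle of $T_{S'}$. The Frobenius kernel $K$ of the vector group $T_{S'}$ acts on $Y$, and the derivative of this action is a nilpotent Higgs field $\theta$. Over a chart with coordinates $s_i$, we have $\theta=\sum ds_i'\,\xi_i$, where the $\xi_i$ form a basis of $\Lie\alpha_p^m$. Their centralizer is $\alpha_p^m$.

Let $(X,\nabla)$ be a transform. The isomorphisms from $(F^*Y,F^*\theta)$ to $(X,\psi_\nabla)$ form a torsor $P$ under $F^*K$. By Lemma \ref{to torsor}, applied on the charts, $P$ has a unique connection compatible with the action of $(F^*K,\nabla_{can})$ and inducing $\nabla$. It is integrable, and its $p$-curvature is the identity of $F^*T_{S'}$.

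Locally, $P$ is given by equations $x_i^p=c_i$. The connection kills $x_i^p$, so $dc_i=0$ and the $c_i$ are $p$-th powers. Hence $P$ has local sections. They are unique since $S$ is reduced, so $P=F^*K$ globally. The connection is then $\nabla_{can}-\zeta$ for a global section $\zeta$ of $\Omega_S\otimes F^*T_{S'}$. Integrability says that each $\zeta(\omega)$ is closed, and Lemma \ref{pcurv} gives $\sC\circ\zeta=\id$.\\

{\itshape Step 2.} Assume (ii) or (iii). Thus we have an equivalence $\Phi$ and a natural isomorphism $\Phi(Y,0)\cong(F^*Y,\nabla_{can})$. Products in both categories are fiber products over the base, and $\Phi$ preserves them. For $U\subset S$ open, an object lies over $U'$ if and only if it maps to $(U',0)$. So $\Phi$ induces equivalences over all $U$, compatibly with restriction. It sends the ring object $\Ga=(\A^1_{U'},0)$ to $\Ga=(\A^1_U,\nabla_{can})$.

We claim that $\Phi$ and $\Phi^{-1}$ preserve $\Ga$-torsors over $U$. Let $P$ be such a torsor and $L=\Phi(P)$. Then $\Ga\times L\to L\times L$ is an isomorphism, and we must show that $L\to U$ is faithfully flat. In case (iii), this map is smooth, with open image $U_1$. Then $P$ maps to $U_1'$, and so $U_1=U$.

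In case (ii), let $J\subset U'$ be a closed subscheme supported at a closed point, and put $L_J=L\times F^*J=\Phi(P\times J)$. The ideal of the scheme-theoretic image of $L_J\to F^*J$ is horizontal, so this image is $F^*J_1$ for a closed subscheme $J_1\subset J$. Then $P\times J$ maps to $J_1$, which forces $J_1=J$. Let $\Spec A$ be the disjoint union of a finite affine open covering of $L_J$. We have shown that the Artinian ring $\sO(F^*J)$ injects into $A$, and the base change of $L_J$ to $A$ is $\A^1_A$. Flatness descends along injective maps from Artinian rings (\cite[Tag 051L]{St}). So $L_J$ is nonempty and flat over $F^*J$ for every $J$. By the local criterion, $L\to U$ is faithfully flat. The same arguments apply to $\Phi^{-1}$.\\

{\itshape Step 3.} For a one-form $\omega$ on $U'$ and a closed one-form $\eta$ on $U$, consider the torsors
$$
P_\omega=(\A^1_{U'},\ \omega\partial_x),\qquad L_\eta=(\A^1_U,\ \nabla_{can}-\eta\partial_x).
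$$
Every $\Ga$-torsor in either category is Zariski locally of this form. The function $x^p$ is a morphism $P_\omega\to\Ga$. Applying $\Phi$, we get a horizontal function $\varphi$ on the torsor $\Phi(P_\omega)$ such that $\varphi(t+y)=t^p+\varphi(y)$. In a local trivialization $\varphi=x^p+c$, and horizontality gives $dc=0$. So locally there is a section on which $\varphi$ vanishes. It is unique, hence global. It identifies $\Phi(P_\omega)$ with $L_{\zeta(\omega)}$, for a well-defined closed form $\zeta(\omega)$, in such a way that $\varphi=x^p$. The map $\zeta$ commutes with restriction.

Let $c_1,c_2\in\sO(U')$, and consider the morphism
$$
\mu:P_{\omega_1}\times P_{\omega_2}\to P_{c_1\omega_1+c_2\omega_2},\qquad\mu=c_1x_1+c_2x_2.
$$
The identity $\mu^p=c_1^px_1^p+c_2^px_2^p$ between morphisms to $\Ga$ is preserved by $\Phi$. As $\A^2_U$ is reduced, it follows that $\Phi(\mu)=F^*c_1\cdot x_1+F^*c_2\cdot x_2$. The horizontality of this map says that $\zeta$ is $\sO_{S'}$-linear.

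Finally, any one-form on $S'$ is locally $\sC\eta$ with $\eta$ closed. By Step 2, $\Phi^{-1}(L_\eta)$ is locally some $P_\omega$, so $L_\eta\cong L_{\zeta(\omega)}$ as flat torsors. Comparing $p$-curvatures, we get $\sC\eta=\sC\zeta(\omega)$. So the endomorphism $\sC\circ\zeta$ of $\Omega_{S'}$ is surjective, hence invertible. Then $\zeta\circ(\sC\circ\zeta)^{-1}$ is a Cartier splitting.
\end{proof}

\end{document}
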